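\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\omult}{\operatorname{omult}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\title[Alpha invariants of Fano 3-fold hypersurfaces]
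{Alpha invariants of Fano 3-fold weighted hypersurfaces without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14B05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim, Okada and Won that
$\alpha(X)\ge 1/2$ for every quasi-smooth Fano 3-fold weighted hypersurface $X$
of index $1$, and we show that the inequality is strict. The proof uses neither
the list of the 95 families nor birational rigidity. It combines Nadel vanishing
with an elementary multiplicity bound, which answers a question of Sano and Tasin.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties are defined over $\mbC$. Fano varieties are understood to be
$\mbQ$-factorial and terminal.

\subsection{K-stability, birational superrigidity, and alpha invariants}

Let $X$ be a Fano variety, and let $|{-K_X}|_{\mbQ}$ be the set of effective
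$\mbQ$-divisors $D\sim_{\mbQ}-K_X$. The \emph{alpha invariant} of $X$ is
\[
\alpha(X)=\sup\{\,c\in\mbQ_{\ge 0}\mid
\text{$(X,cD)$ is log canonical for all $D\in|{-K_X}|_{\mbQ}$}\,\}.
\]
Asking for log canonicity only at a point $\msp\in X$ defines the local invariant
$\alpha_{\msp}(X)$, so that $\alpha(X)=\inf_{\msp}\alpha_{\msp}(X)$.
The value $1/2$ matters because of the following criterion of Stibitz and Zhuang.

\begin{Thm}[{\cite[Theorem 1.2]{SZ19}}]\label{thm:SZ}
A birationally superrigid Fano variety $X$ with $\alpha(X)>1/2$ is K-stable.
\end{Thm}

\subsection{Known bounds}

\subsubsection{Smooth hypersurfaces}
Pukhlikov \cite[Section 3]{Puk98} showed that, on a smooth hypersurface
$X\subset\mbP^{n+1}$, a member of $|\mcO_X(m)|$ has multiplicity at most $m$ along
every curve. Using this, Cheltsov \cite{Che01} proved $\alpha(X)\ge n/(n+1)$ when
$X$ has degree $n+1$. Zhuang \cite[Theorem 1.6, Corollary 1.7]{Zhu20} later
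obtained the same bound from Pukhlikov's result by a direct use of Nadel vanishing.

\subsubsection{Fano 3-fold weighted hypersurfaces}
Consider a Fano 3-fold $X$ which is a quasi-smooth hypersurface of degree $d$ in a
well-formed $\mbP(a_0,\dots,a_4)$, and suppose that its \emph{index} $\sum a_i-d$
equals $1$. Such 3-folds form 95 families \cite{IF00,CCC11}, and all of them are
birationally rigid \cite{CPR00,CP17}.

Kim, Okada and Won \cite{KOW23} proved that $\alpha(X)\ge 1/2$ for every such $X$.
Their proof goes through the classification. It separates cases according to the
family, the position of the point and the monomials present in the equation, and at
many singular points it relies on the analysis of maximal centers in \cite{CP17}.
To our knowledge, no other proof covering all members has appeared.

Sano and Tasin \cite{ST21} carried the method of Pukhlikov and Cheltsov over to
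weighted hypersurfaces that admit a suitable finite cover by a smooth hypersurface.
In particular they treated the 3-folds of index $1$ for which every $a_i$ divides
$d$. Their construction of the cover does not always work, and they asked whether
Pukhlikov's bound holds on all quasi-smooth weighted hypersurfaces
\cite[Question 1.3]{ST21}.

\subsection{Main results}

We prove the theorem of Kim, Okada and Won in the following sharper form.

\begin{Thm}[Main Theorem]\label{mainthm}
Every quasi-smooth Fano $3$-fold weighted hypersurface $X$ of index $1$ satisfies
$\alpha(X)>1/2$. More precisely, for $\msp\in X$ we have
\[
\alpha_{\msp}(X)\ge
\begin{cases}
\dfrac{3}{4}, & \text{if $\msp$ is a smooth point},\\[3mm]
\dfrac{r+1}{2r+1}, & \text{if $\msp$ is a singular point of index $r$}.
\end{cases}
\]
\end{Thm}

Equality can occur in both cases (see \S\ref{sec:sharp}). Together with
Theorem \ref{thm:SZ}, this recovers the main application in \cite{KOW23}.

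\begin{Cor}
If $X$ is as in Theorem \ref{mainthm} and is birationally superrigid, then $X$ is
K-stable.
\end{Cor}

The new ingredient is a positive answer to the question of Sano and Tasin for
well-formed hypersurfaces. The orbifold multiplicity $\omult$ is recalled in
\S\ref{sec:charts}.

\begin{Thm}\label{thm:mult}
Let $X\subset\mbP(a_0,\dots,a_N)$ be a well-formed quasi-smooth hypersurface, where
$N\ge 3$ and $a_0\le\dots\le a_N$. Let $D\sim_{\mbQ}\mcO_X(1)$ be an effective
$\mbQ$-divisor. Then
\[
\omult_{\msp}(D)\le \frac{1}{a_0}
\]
for all but finitely many points $\msp\in X$.
\end{Thm}

Section \ref{sec:prelim} states the standard results that we quote.
Section \ref{sec:methods} proves Theorem \ref{thm:mult} and then uses Nadel
vanishing to reduce the Main Theorem to an estimate for the maximal ideal of a
point. That estimate is made in Section \ref{sec:points}.
Section \ref{sec:further} contains examples and remarks which the proof does not need.

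\subsection{Relation to other work}

The plan of first bounding multiplicities along curves and then applying a vanishing
theorem comes from \cite{Che01} and, for weighted hypersurfaces, from \cite{ST21}.
The vanishing argument in \S\ref{sec:nadel} is Zhuang's. It is the case of the
trivial line bundle in \cite[Theorem 1.6, Remark 3.1]{Zhu20}, and we include its
short proof. Our proof of Theorem \ref{thm:mult} is an affine variant of Pukhlikov's
cone construction (see Remark \ref{rem:cone}).

K-stability is now known for all quasi-smooth members of the 95 families, by
\cite{KOW23} and the work of Sano--Tasin \cite{ST24} and Campo--Okada \cite{CO24}
on delta invariants. The proof in \cite{CO24} takes the inequality
$\alpha(X)\ge 1/2$ as an input. We use no result of these three papers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Singularities of pairs}

In this subsection $X$ is a normal $\mbQ$-factorial variety and $D$ is an effective
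$\mbQ$-divisor on $X$.

\subsubsection{Log discrepancies}
Let $\varphi\colon Y\to X$ be a resolution and $E\subset Y$ a prime divisor. We call
$E$ a prime divisor \emph{over} $X$, with \emph{center} $\varphi(E)$ and
\emph{log discrepancy}
\[
\ell_X(E)=1+\ord_E(K_Y-\varphi^*K_X).
\]
The pair $(X,D)$ is \emph{log canonical} at $\msp$ if $\ord_E(D)\le\ell_X(E)$ for
every $E$ whose center contains $\msp$. It is \emph{klt} at $\msp$ if all these
inequalities are strict. For such an $E$ we put
\[
\ord_E(\mfm_{\msp})=\min\{\,\ord_E(h)\mid h\in\mfm_{\msp}\,\},
\]
where $\mfm_{\msp}\subset\mcO_{X,\msp}$ is the maximal ideal. This number is $0$
unless the center of $E$ equals $\msp$.

\begin{Lem}[{\cite[Lemma 8.10]{Kol97}, \cite[Proposition 5.20]{KM98}}]\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $X$ is smooth at $\msp$ and $\mult_{\msp}(D)\le 1$, then $(X,D)$ is log
canonical at $\msp$.
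\item Let $\rho\colon X'\to X$ be a finite surjective morphism from a normal
variety, \'etale in codimension $1$. Then $(X,D)$ is log canonical (resp.\ klt) if
and only if $(X',\rho^*D)$ is.
\end{enumerate}
\end{Lem}

\subsubsection{Multiplier ideals}
For a log resolution $\varphi\colon Y\to X$ of $(X,D)$, the \emph{multiplier ideal} is
\[
\mcJ(X,D)=\varphi_*\mcO_Y\bigl(\lceil K_Y-\varphi^*(K_X+D)\rceil\bigr)\subset\mcO_X .
\]
It is independent of $\varphi$, and its zero set is the locus where $(X,D)$ is not
klt. Let $E$ be a prime divisor over $X$ whose center contains $\msp$. Choosing $Y$
so that $E$ appears on it, we read off from the definition that
\begin{equation}\label{eq:J}
\ord_E(D)<\ell_X(E)+\ord_E(h)\qquad\text{for all } h\in\mcJ(X,D)_{\msp}.
\end{equation}

\begin{Thm}[{Nadel vanishing, \cite[Theorem 9.4.17]{Laz04}}]\label{thm:nadel}
If $X$ is projective and $-(K_X+D)$ is ample, then $H^1(X,\mcJ(X,D))=0$.
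\end{Thm}

\subsubsection{Terminal quotient singularities}
We write $\bmu_r$ for the group of $r$th roots of unity.

\begin{Thm}[{\cite{MS84}}]\label{thm:MS}
A $3$-dimensional terminal cyclic quotient singularity is analytically isomorphic to
the germ of $\mbC^3/\bmu_r$ at the image of the origin, where $\zeta\in\bmu_r$ acts by
\[
(u,v,w)\mapsto(\zeta u,\zeta^a v,\zeta^{-a}w)
\]
for some integer $a$ coprime to $r$.
\end{Thm}

The integer $r$ is the \emph{index} of the singularity.

\subsection{Weighted hypersurfaces}\label{sec:wh}

The facts in this subsection can be found in \cite{Dol82} and
\cite[Sections 5--7]{IF00}.

\subsubsection{Quasi-cones and divisors}
Let $\mbP=\mbP(a_0,\dots,a_N)$ have coordinates $x_0,\dots,x_N$, where $N\ge 3$ and
$a_0\le\dots\le a_N$. We assume that $\mbP$ is \emph{well-formed}, that is, no $N$ of
the weights have a common factor. The space $\mbP$ is the quotient of
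$\mbC^{N+1}\setminus\{o\}$, where $o$ is the origin, by the linear $\mbC^*$-action
\[
\lambda\cdot(x_0,\dots,x_N)=(\lambda^{a_0}x_0,\dots,\lambda^{a_N}x_N).
\]
Let $X\subset\mbP$ be defined by a quasi-homogeneous polynomial $F$ of degree $d$.
Its \emph{quasi-cone} is $C_X=(F=0)\subset\mbC^{N+1}$. The hypersurface $X$ is
\emph{quasi-smooth} if $C_X^*=C_X\setminus\{o\}$ is smooth, and \emph{well-formed} if
$X\cap\Sing(\mbP)$ has codimension at least $2$ in $X$. A quasi-smooth hypersurface
of dimension at least $3$ with $d\notin\{a_0,\dots,a_N\}$ is well-formed
\cite[Theorem 6.17]{IF00}. This applies to the 3-folds in Theorem \ref{mainthm},
because there $d=\sum a_i-1$ exceeds every weight.

From now on $X$ is well-formed and quasi-smooth. Then $X$ is a normal
$\mbQ$-factorial variety with cyclic quotient singularities,
$\mcO_X(-K_X)\cong\mcO_X(\sum a_i-d)$, and $H^0(X,\mcO_X(m))$ is the degree $m$ part
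of $\mbC[x_0,\dots,x_N]/(F)$. Hence every effective $\mbQ$-divisor
$D\sim_{\mbQ}\mcO_X(1)$ has the form
\begin{equation}\label{eq:D}
D=\tfrac{1}{m}\,(G=0)_X ,
\end{equation}
where $m>0$ is divisible by all the weights and $G$ is a quasi-homogeneous
polynomial of degree $m$ which does not vanish identically on $C_X$.

\subsubsection{Orbifold charts and multiplicities}\label{sec:charts}
Put $\breve U_i=C_X\cap(x_i=1)$. The morphism
\begin{equation}\label{eq:etale}
\mbC^*\times\breve U_i\to C_X\cap(x_i\ne 0),\qquad(\lambda,z)\mapsto\lambda\cdot z,
\end{equation}
is a base change of $\lambda\mapsto\lambda^{a_i}$. It is therefore \'etale, and
$\breve U_i$ is smooth. The \emph{orbifold chart}
$\rho_i\colon\breve U_i\to X\cap(x_i\ne0)$ is the quotient by $\bmu_{a_i}$. It is
\'etale over $X\setminus\Sing(\mbP)$, hence in codimension $1$. In particular $X$ is
klt by Lemma \ref{lem:basic}(2).

\begin{Def}
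The \emph{orbifold multiplicity} of $D$ at $\msp=\rho_i(z)$ is
$\omult_{\msp}(D)=\mult_z(\rho_i^*D)$.
\end{Def}

Let $D$ be as in \eqref{eq:D}. The function $G$ pulls back under \eqref{eq:etale} to
$\lambda^mG(z)$, so
\begin{equation}\label{eq:omult}
\omult_{\msp}(D)=\tfrac1m\mult_z\bigl(G|_{C_X^*}\bigr)
\qquad\text{for every $z\in C_X^*$ over $\msp$}.
\end{equation}
Here the multiplicity of a function is its order of vanishing. By
Lemma \ref{lem:basic} applied to $\rho_i$,
\begin{equation}\label{eq:lc}
\omult_{\msp}(D)\le1\quad\Longrightarrow\quad
\text{$(X,D)$ is log canonical at $\msp$}.
\end{equation}

\section{Methods of bounding log canonical thresholds}\label{sec:methods}

\subsection{An auxiliary estimate}

We need Taylor's inequality with a constant that is uniform on a compact set. Let
$\|\cdot\|$ be the Euclidean norm.

\begin{Lem}\label{lem:taylor}
Let $h$ be a holomorphic function on a locally closed complex submanifold
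$M\subset\mbC^{N+1}$. Suppose that $h$ has multiplicity at least $k\ge 1$ at every
point of a compact set $K\subset M$. Then there are $c,\varepsilon>0$ such that
\[
|h(y)|\le c\,\|y-z\|^k
\]
whenever $z\in K$, $y\in M$ and $\|y-z\|<\varepsilon$.
\end{Lem}

\begin{proof}
Each point of $K$ has an open neighborhood $W\subset M$ which is mapped
biholomorphically onto a ball by some coordinate projection $\pi$. After shrinking
the ball, the derivatives of order $k$ of $h\circ(\pi|_W)^{-1}$ are bounded. For
$z\in K\cap W$, the derivatives of order less than $k$ vanish at $\pi(z)$. Taylor's
formula on the segment from $\pi(z)$ to $\pi(y)$ then gives
\[
|h(y)|\le c_W\|\pi(y)-\pi(z)\|^k\le c_W\|y-z\|^k\qquad(y\in W),
\]
with $c_W$ independent of $y$ and $z$. Cover $K$ by finitely many such $W$. Take for
$c$ the largest $c_W$, and for $\varepsilon$ a Lebesgue number, so that the
$\varepsilon$-neighborhood in $M$ of any point of $K$ lies in one of the $W$.
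\end{proof}

\subsection{Bounds by translation in the quasi-cone}

If a divisor is too singular along a curve, then translating the cone over that
curve yields an affine curve in $C_X$ on which the equation of the divisor tends to
$0$ at infinity without being identically $0$. This is impossible. Here are the details.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Write $D$ as in \eqref{eq:D}, and let $k$ be the least integer with $a_0k>m$. The set
\[
\{o\}\cup\{\,z\in C_X^*\mid\mult_z(G|_{C_X^*})\ge k\,\}
\]
is Zariski closed and $\mbC^*$-invariant. By \eqref{eq:omult}, its orbits other than
$\{o\}$ correspond to the points $\msp\in X$ with $\omult_{\msp}(D)>1/a_0$. Suppose
that there are infinitely many such points. Then the set has an irreducible
component $Z$ with $\dim Z\ge2$. Since $\mbC^*$ is connected, $Z$ is invariant, and
since the weights are positive, $o\in Z$.

Choose $q\in C_X$ with $G(q)\ne0$. The regular function $z\mapsto F(z+q)$ on $Z$
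vanishes at $o$, and every component of its zero set has dimension at least
$\dim Z-1\ge1$. So there is an irreducible closed curve $B\subset Z$ with
\[
o\in B\qquad\text{and}\qquad z+q\in C_X\ \text{ for all } z\in B.
\]
Define a regular function on $B$ by $g(z)=G(z+q)$. Then $g(o)=G(q)\neq0$.

We claim that $g(z)\to0$ as $\|z\|\to\infty$ in $B$. Let $c,\varepsilon$ be given by
Lemma \ref{lem:taylor} for the function $G$ on $M=C_X^*$ and the compact set
$K=\{\,z\in Z\mid\|z\|=1\,\}$. We may assume $\varepsilon<1$. Write a point $z\in B$
with $\|z\|\ge1$ as $z=\lambda\cdot z'$, where $\lambda\ge1$ is real and $z'\in K$.
We have $\|z\|\le\lambda^{a_N}$, so $\lambda\to\infty$ as $\|z\|\to\infty$. The
action is linear and preserves $C_X$, hence
\[
y:=\lambda^{-1}\cdot(z+q)=z'+\lambda^{-1}\cdot q
\]
lies in $C_X$ and satisfies $\|y-z'\|\le\lambda^{-a_0}\|q\|$. For large $\lambda$
this distance is less than $\varepsilon$. In that case $y\ne o$, and
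\[
|g(z)|=\lambda^m|G(y)|\le c\,\lambda^m\|y-z'\|^k\le c\,\|q\|^k\,\lambda^{m-a_0k}.
\]
As $m-a_0k<0$, the claim follows.

Now regard $g$ as a rational function on the smooth projective model of the affine
curve $B$. It is regular at the points over $B$. By the claim it vanishes at the
remaining points, and there is at least one of those. Thus $g$ has no pole and has a
zero, so $g=0$. This contradicts $g(o)\ne0$.
\end{proof}

\begin{Rem}\label{rem:cone}
Suppose that all weights are $1$ and that $Z$ is the affine cone over a curve
$\Gamma\subset X$. Then $B+q$ projects into the intersection of $X$ with the
projective cone over $\Gamma$ with vertex $[q]$. Pukhlikov \cite{Puk98} uses such a
cone with a general vertex in the ambient space, and counts the points where the
residual curve meets $\Gamma$. Above, the vertex is any point of $X$ off the support
of $D$, and a growth estimate replaces the count. No genericity or transversality is
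needed, so the argument works for arbitrary weights.
\end{Rem}

\subsection{Bounds by Nadel vanishing}\label{sec:nadel}

Theorem \ref{thm:mult} allows us to apply the argument of \cite[Theorem 1.6]{Zhu20}.

\begin{Prop}\label{prop:key}
Let $X$ be as in \S\ref{sec:wh}, with $\sum a_i-d=1$. Let $D\in|{-K_X}|_{\mbQ}$, let
$\msp\in X$, and let $E$ be a prime divisor over $X$ whose center contains $\msp$. Then
\[
\ord_E(D)\le\ell_X(E)+\ord_E(\mfm_{\msp}).
\]
\end{Prop}

\begin{proof}
We have $D\sim_{\mbQ}\mcO_X(1)$. By Theorem \ref{thm:mult} and \eqref{eq:lc}, the
pair $(X,D)$ is log canonical outside a finite set. Fix a rational number $0<c<1$
and put $\mcJ=\mcJ(X,cD)$. Since $X$ is klt, $(X,cD)$ is klt outside the same finite
set, so $\mcO_X/\mcJ$ has finite support.

The divisor $-(K_X+cD)\sim_{\mbQ}(1-c)(-K_X)$ is ample. By Theorem \ref{thm:nadel},
the restriction map
\[
\mbC=H^0(X,\mcO_X)\to H^0(X,\mcO_X/\mcJ)
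\]
is surjective. Hence $\mcO_X/\mcJ$ has length at most $1$, and so
$\mfm_{\msp}\subset\mcJ_{\msp}$. Now \eqref{eq:J} gives
$c\ord_E(D)<\ell_X(E)+\ord_E(\mfm_{\msp})$, and we let $c$ tend to $1$.
\end{proof}

\section{Smooth and singular points}\label{sec:points}

What remains is the following local estimate.

\begin{Lem}\label{lem:max}
Let $\msp$ be a point of a $3$-fold $X$, and let $E$ be a prime divisor over $X$
whose center contains $\msp$.
\begin{enumerate}
\item If $\msp$ is a smooth point, then $\ord_E(\mfm_{\msp})\le\frac13\,\ell_X(E)$.
\item If $\msp$ is a terminal cyclic quotient singular point of index $r$, then
$\ord_E(\mfm_{\msp})\le\frac{r}{r+1}\,\ell_X(E)$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that the center of $E$ is $\msp$, since otherwise
$\ord_E(\mfm_{\msp})=0<\ell_X(E)$.

(1) Let $u,v,w\in\mfm_{\msp}$ be local coordinates. The pair $(X,\Div(uvw))$ has
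simple normal crossings at $\msp$, so it is log canonical there. Thus
\[
\ell_X(E)\ge\ord_E(uvw)\ge3\ord_E(\mfm_{\msp}).
\]

(2) The assertion depends only on the analytic germ $\msp\in X$, so we may take
$X=\mbC^3/\bmu_r$ as in Theorem \ref{thm:MS}. The functions $u^r$ and $vw$ are
invariant and belong to $\mfm_{\msp}$. The quotient map $\mbC^3\to X$ is \'etale away
from the origin, and it pulls back
\[
\Delta=\tfrac1r\Div(u^r)+\Div(vw)
\]
to the simple normal crossing divisor $(uvw=0)$. By Lemma \ref{lem:basic}(2), the
pair $(X,\Delta)$ is log canonical. Thus
\[
\ell_X(E)\ge\ord_E(\Delta)\ge\Bigl(\frac1r+1\Bigr)\ord_E(\mfm_{\msp}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Every point $\msp\in X$ is smooth or is a terminal cyclic quotient singularity. Let
$D\in|{-K_X}|_{\mbQ}$ and let $E$ be a prime divisor over $X$ whose center contains
$\msp$. Proposition \ref{prop:key} and Lemma \ref{lem:max} give
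\[
\ord_E(D)\le
\begin{cases}
\frac43\,\ell_X(E), & \text{if $\msp$ is smooth},\\[1mm]
\frac{2r+1}{r+1}\,\ell_X(E), & \text{if $\msp$ is singular of index $r$}.
\end{cases}
\]
These are the stated bounds for $\alpha_{\msp}(X)$. Each of them exceeds $1/2$, and
the terminal 3-fold $X$ has only finitely many singular points. Therefore
$\alpha(X)>1/2$.
\end{proof}

\section{Further results and discussion}\label{sec:further}

\subsection{Sharpness of the local bounds}\label{sec:sharp}

The Fermat quartic 3-fold has a hyperplane section with a point of multiplicity $4$,
so the bound $3/4$ is attained. The bound at singular points is attained by the
following hypersurfaces. They are instances of what \cite{KOW23} calls a degenerate
QI center, and the local invariant at such a point is computed there.

\begin{Ex}
Let $(a,b)$ be $(1,1)$, $(1,3)$ or $(3,7)$. Put $r=a+b$, $d=2r+1$ and
$f=x^d+z^{d/a}+t^{d/b}$. The hypersurface
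\[
X=(w^2y+y^d+f=0)\subset\mbP(1,1,a,b,r)_{x,y,z,t,w}
\]
is quasi-smooth of index $1$. Its only singular point is $\msp=(0:0:0:0:1)$, which is
terminal of index $r$. On the chart $w=1$, the functions $x,z,t$ are local
coordinates at the origin, and $y$ is a unit times $f$. The blowup of this chart with
weights $(1,a,b)$ has an exceptional divisor of log discrepancy $r+1$, along which
$f$ vanishes to order $2r+1$. Since $(y=0)_X\sim-K_X$, we get
$\alpha_{\msp}(X)\le(r+1)/(2r+1)$. Theorem \ref{mainthm} now determines the global
invariant:
\[
\alpha(X)=\tfrac35,\quad\tfrac59,\quad\tfrac{11}{21},
\]
respectively.
\end{Ex}

\subsection{Higher dimension and codimension}

Section \ref{sec:methods} assumes neither that $X$ is terminal nor that it is a
3-fold. At a smooth point of an $n$-fold, the proof of Lemma \ref{lem:max}(1) gives
$\ord_E(\mfm_{\msp})\le\ell_X(E)/n$. Proposition \ref{prop:key} therefore yields the
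following.

\begin{Cor}
Let $X$ be a well-formed quasi-smooth weighted hypersurface of index $1$ and
dimension $n\ge2$. Then $\alpha_{\msp}(X)\ge n/(n+1)$ at every smooth point $\msp\in X$.
\end{Cor}

For smooth $X$ with $n\le49$, this is contained in \cite[Theorem 1.1]{ST21}.
Theorem \ref{thm:mult} also verifies the multiplicity hypothesis under which
\cite[Theorem 1.4]{ST21} is stated.

\begin{Rem}
The proof of Theorem \ref{thm:mult} applies to a well-formed quasi-smooth weighted
complete intersection of codimension $s$. The condition $z+q\in C_X$ then consists of
$s$ equations, so the curve $B$ exists as soon as $\dim Z\ge s+1$. Hence the locus
where $\omult_{\msp}(D)>1/a_0$ has dimension at most $s-1$. For $s\ge2$ this does not
rule out curves, so the argument of \S\ref{sec:nadel} does not extend as it stands.
\end{Rem}

\end{document}
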